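\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dt}{\mathcal{D}_t}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
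\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\BMO}{BMO_P}

\begin{document}

\title[Caloric measure and regularity of graphs: a short proof]{A short proof that the $A_\infty$ property of caloric measure implies parabolic uniform rectifiability of a parabolic Lipschitz graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bortz, Hofmann, Martell and Nystr\"om showed that if caloric measure in a Lip(1,1/2) graph domain is $A_\infty$ with respect to surface measure, then the defining function has a half-order time derivative in parabolic BMO, and the boundary is parabolic uniformly rectifiable. We give a short proof of this theorem. The key idea is to restrict to the boundary the affine Taylor polynomials of the Green function. Their mean squares dominate the $\beta$-numbers of the graph, and satisfy a contractive recursion from one dyadic generation to the next. The proof uses no level sets, no boundary or backward Harnack inequality, and no Littlewood--Paley theory.
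\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the theorem of Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN} on the regularity that $L^p$ solvability of the Dirichlet problem for the heat equation forces on a parabolic Lipschitz graph.

The question goes back to Dahlberg's theorem \cite{Dah} that harmonic measure is an $A_\infty$ weight on the boundary of a Lipschitz domain. Kaufman and Wu \cite{KW} found that the caloric analogue fails for Lip(1,1/2) graphs. Lewis and Murray \cite{LM} recovered it for \emph{regular} Lip(1,1/2) graphs, those whose defining function has a half-order time derivative in parabolic BMO; see also \cite{HL}. The main result of \cite{BHMN} says that this extra condition is necessary. The terms in the statement are defined in Section \ref{s:prelim} and Definition \ref{d:ainfty}.

\begin{theorem}[\cite{BHMN}]\label{t:main}
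Let $n\ge2$, let $\psi:\R^{n-1}\times\R\to\R$ be Lip(1,1/2), and let
\[
\Omega:=\{(x_0,x,t)\in\R\times\R^{n-1}\times\R:\ x_0>\psi(x,t)\}.
\]
Assume that the caloric measure of $\Omega$ is parabolic $A_\infty$ with respect to $\sigma=\mathcal H_p^{n+1}|_{\partial\Omega}$. Then $\Dt\psi\in\BMO(\R^n)$, and $\partial\Omega$ is parabolic uniformly rectifiable. The bounds depend only on $n$, the Lip(1,1/2) constant of $\psi$, and the $A_\infty$ constants.
\end{theorem}

Together with \cite{LM}, and the standard equivalence of $A_\infty$ with $L^p$ solvability for some $p<\infty$, this identifies the Lip(1,1/2) graph domains in which such solvability holds. Theorem \ref{t:main} is also an input to the results for non-graph domains in \cite{BHMN2,BHHW}.

Let us describe the earlier arguments. In \cite{BHMN}, the boundary and backward Harnack inequalities are used to show that the Green function $u$ satisfies $\partial_{x_0}u\approx u/\dist(\cdot,\partial\Omega)$, so that its level sets are graphs. A square function estimate for $u$ is transferred to these graphs by implicit differentiation. The family of graphs is then composed with a regularized distance function, and $\Dt\psi$ is estimated by a Littlewood--Paley duality argument and the John--Str\"omberg lemma. The variable coefficient version in \cite{BFHH}, and the streamlined account in \cite[Section 3]{BEFS}, also work with level sets and regularized distances.

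The key idea here is to estimate the $\beta$-numbers of $\psi$ directly. For a dyadic cube $Q$ of size $r_Q$, let $L_Q$ be the affine Taylor polynomial of $u$, in the space variables, at a point of height about $r_Q$ above $Q$. Put
\[
E(Q):=r_Q^{-2}\iint_Q|L_Q(\psi(y,s),y)|^2\dd y\dd s .
\]
On a stopping time tree where $u$ is comparable to the distance to the boundary, two elementary inequalities hold:
\[
E(Q)\le\frac12\sum_{Q'\text{ child of }Q}E(Q')+C\iiint_{W_Q}u\,|\nabla^2u|^2,
\qquad\quad
\beta(Q)^2|Q|\le C\,E(Q).
\]
Here $W_Q$ is a Whitney box over $Q$. The factor $1/2$ comes from scaling, and it lets us sum the first inequality over the tree. The second needs no lower bound for $\partial_{x_0}u$: where this derivative is small, $E(Q)$ is automatically large. The Hessian terms are summed by applying the divergence theorem once, on a finite union of rectangular boxes.

Several ingredients are not new. The identity \eqref{e:identity} is a pointwise form of the integration by parts of Lewis and Nystr\"om \cite{LN}, which is also essential in \cite{BHMN}. Stopping on the density of the measure, and deducing flatness from the near linearity of the Green function, are familiar from \cite{LV,HLMN}. The closest precedent we know for our use of $L_Q$ is Azzam's elliptic work \cite{Az}, which relates sums of $\beta$-numbers to the Hessian of the Green function through affine approximation on Whitney cubes. Summing affine approximations over scales is in the spirit of Dorronsoro \cite{Dor}. The passage from $\beta$-numbers to BMO is known \cite[Section 2]{HLN}, and follows Strichartz \cite{Str}; we include its short proof. Our contribution is the pair of inequalities above, which replaces the whole analysis of level sets.

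The paper is organized as follows. Section \ref{s:prelim} fixes notation, and Section \ref{s:basic} states the classical facts about the heat equation that we take for granted. In Section \ref{s:setup} we estimate the Green function and run the stopping time. Section \ref{s:square} contains the main estimate, and in Section \ref{s:proof} we deduce Theorem \ref{t:main}. No result of \cite{BHMN} is used.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Let $d:=n+1$. We write points of $\R^{n+1}$ as $\bX=(X,t)=(x_0,\bx)$, where $X=(x_0,x)$ and $\bx=(x,t)\in\R^{n-1}\times\R$, and similarly $\bY=(Y,s)=(y_0,\by)$ and $\bZ=(Z,\tau)$. The time coordinate of $\bX$ is $t(\bX)$. Distances are measured with $\|\bX\|:=|X|+|t|^{1/2}$ and $\|\bx\|:=|x|+|t|^{1/2}$. The operators $\nabla$, $\dv$, $\Delta$ act in the space variables, and $u_t$ is the time derivative. A function is \emph{adjoint caloric} if $u_t+\Delta u=0$.

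A \emph{cube} is a set
\[
Q=Q_r(\bx):=\{(y,s)\in\R^n:\ |y_i-x_i|<r\ \text{ for }1\le i\le n-1,\ \ |s-t|<r^2\}.
\]
We write $\bx_Q:=\bx$, $r_Q:=r$ and $\lambda Q:=Q_{\lambda r}(\bx)$. Note that $|Q|=2^nr_Q^d$. Up to a null set, $Q$ is the disjoint union of $2^d$ cubes of radius $r_Q/2$, its \emph{children}. Repeated subdivision gives the family $\DD(Q)$ of dyadic subcubes of $Q$, with $Q$ itself in generation $0$. We let $\DD_m(Q)$ consist of those of generation less than $m$.

\subsection{Lip(1,1/2) graph domains}
The function $\psi$ is Lip(1,1/2) if it is Lipschitz with respect to $\|\cdot\|$. Set
\[
M_0:=1+\|\psi\|_{\Lip(1,1/2)},\qquad M:=nM_0,\qquad \bPsi(\bx):=(\psi(\bx),\bx),\qquad \rho(\bX):=x_0-\psi(\bx).
\]
The map $\bPsi:\R^n\to\Sigma:=\partial\Omega$ is bi-Lipschitz. Hence the parabolic Hausdorff measure $\sigma$ satisfies $\sigma(\bPsi(E))\approx|E|$, and $\Sigma$ is Ahlfors--David regular. The height $\rho$ is $M_0$-Lipschitz, so $\rho/M_0\le\dist(\cdot,\Sigma)\le\rho$ in $\Omega$. For every cube $Q$,
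\begin{equation}\label{e:osc}
\|\by-\bx_Q\|\le nr_Q\quad\text{and}\quad|\psi(\by)-\psi(\bx_Q)|\le Mr_Q,\qquad\by\in\overline Q .
\end{equation}
We shall use the open rectangular boxes
\[
J(Q;a,b):=\{(y_0,\by):\ \by\in Q,\ \ aMr_Q<y_0-\psi(\bx_Q)<bMr_Q\}.
\]
By \eqref{e:osc}, $(a-1)Mr_Q<\rho<(b+1)Mr_Q$ on $J(Q;a,b)$.

\subsection{Parabolic BMO and the half-order time derivative}
The space $\BMO(\R^n)$ is BMO with respect to the cubes above. As in \cite{BHMN}, $\Dt$ is the Fourier multiplier with symbol
\[
\frac{2\pi i\tau}{p(\xi,\tau)},\qquad p(\xi,\tau):=2^{-1/2}\Big(\sqrt{|\xi|^4+4\tau^2}+|\xi|^2\Big)^{1/2}\ge|\tau|^{1/2}.
\]
The symbol is smooth off the origin and parabolically homogeneous of degree $1$. So, off the origin, the kernel $K$ of $\Dt$ is smooth and homogeneous of degree $-d-1$. In particular,
\begin{equation}\label{e:kernel}
|K(\bx-\by)-K(\bx_Q-\by)|\lesssim r_Q\,\|\by-\bx_Q\|^{-d-2},\qquad \bx\in Q,\ \by\notin2Q .
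\end{equation}
The distribution $\Dt\psi$ is defined modulo constants by $\langle\Dt\psi,\varphi\rangle:=-\iint\psi\,\Dt\varphi$, for $\varphi\in C_c^\infty(\R^n)$ of mean zero. This integral converges by \eqref{e:kernel}, and does not change if a constant is added to $\psi$.

\subsection{Parabolic uniform rectifiability}
For $\bX\in\Sigma$ let $D_r(\bX):=\{\bY\in\Sigma:\|\bY-\bX\|<r\}$, and set
\[
\widetilde\beta(\bX,r)^2:=\inf_\Pi\frac1{\sigma(D_r(\bX))}\iint_{D_r(\bX)}\frac{\dist(\bY,\Pi)^2}{r^2}\dd\sigma(\bY),
\]
where $\Pi$ runs over the hyperplanes parallel to the time axis. The set $\Sigma$ is \emph{parabolic uniformly rectifiable} if $\widetilde\beta^2\dd\sigma\dd r/r$ gives mass at most $CR^d$ to every set $D_R(\bX)\times(0,R)$. We shall work with
\[
\beta(Q)^2:=\inf_\ell\frac1{|Q|}\iint_Q\frac{|\psi(y,s)-\ell(y)|^2}{r_Q^2}\dd y\dd s,
\]
where $\ell$ runs over the affine functions of $y$ alone. By \eqref{e:osc}, $\beta(Q)\le M$. Since $D_r(\bPsi(\bx))\subset\bPsi(Q_r(\bx))$, the choice $\Pi=\{y_0=\ell(y)\}$ shows that
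\begin{equation}\label{e:betas}
\widetilde\beta(\bPsi(\bx),r)\lesssim\beta(Q_r(\bx)).
\end{equation}

\subsection{Constants}
A constant is \emph{structural} if it depends only on $n$, $M_0$, and the numbers $C_*$, $q$ of Definition \ref{d:ainfty}. The constants implicit in $\lesssim$ and $\approx$ are structural.

\section{Basic estimates in Lip(1,1/2) domains}\label{s:basic}

The facts in this section are classical, and hold in every Lip(1,1/2) graph domain; see \cite[Chapter 3]{LM}, \cite{N97} and \cite{GH}. Let $\omega^{\bX}$ be caloric measure and $G$ the Green function of $\Omega$. The function $G(\cdot,\bY)$ is caloric in $\Omega\setminus\{\bY\}$ and vanishes continuously on $\Sigma$. The function $G(\bX,\cdot)$ is adjoint caloric in $\Omega\setminus\{\bX\}$, and positive at times before $t(\bX)$. Since $G$ is dominated by the heat kernel,
\begin{equation}\label{e:Gsize}
0\le G(\bX,\bY)\lesssim\|\bX-\bY\|^{-n}.
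\end{equation}
For $\phi\in C_c^\infty(\R^{n+1}\setminus\{\bX\})$ we have the Riesz formula
\begin{equation}\label{e:riesz}
\iint_\Sigma\phi\dd\omega^{\bX}=\iiint_\Omega G(\bX,\bY)\,(\Delta\phi-\phi_t)(\bY)\dd\bY .
\end{equation}
If $v$ is adjoint caloric in $B:=\{\bY:\|\bY-\bZ\|<r\}$, then the interior estimates give
\begin{equation}\label{e:interior}
r^k|\nabla^kv(\bZ)|\lesssim\Big(\frac1{|B|}\iiint_B|v|^2\Big)^{1/2},\qquad k=0,1,2.
\end{equation}

We also need two lemmas. The first is H\"older continuity at the boundary \cite[Chapter 3, Section 6]{LM}, applied to the solution $1-\omega^{\bX}(\bPsi(AQ))$. The second is the interior Harnack inequality, applied along a chain that rises from $\bY$, crosses at height $Cr$, and descends to $\bZ$.

\begin{lemma}\label{l:bourgain}
There is $A=A(n,M_0)\ge1$ such that $\omega^{\bX}(\bPsi(AQ))\ge1/2$ whenever $Q$ is a cube, $\bX\in\Omega$, and $\|\bX-\bPsi(\bx_Q)\|\le r_Q$.
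\end{lemma}

\begin{lemma}\label{l:harnack}
Let $\eps,r>0$. Suppose that $\rho(\bY),\rho(\bZ)\ge\eps r$, that $\|\bY-\bZ\|\le r/\eps$, and that $t(\bZ)\ge t(\bY)+r^2$. If $v\ge0$ is adjoint caloric in $\Omega\cap\{t<t(\bZ)+r^2\}$, then $v(\bZ)\le C(n,M_0,\eps)\,v(\bY)$.
\end{lemma}

The hypothesis of Theorem \ref{t:main} is the following one, taken from \cite{BHMN}. With $\kappa:=40M_0\sqrt n$, and for $\bX=(X,t)\in\Sigma$, let
\[
T^+_r(\bX):=\{(Y,s)\in\Omega:\ s-t\ge16r^2,\ |Y-X|\le\kappa(s-t)^{1/2}\}.
\]

\begin{definition}\label{d:ainfty}
Caloric measure is \emph{parabolic $A_\infty$} if there are $C_*$ and $q>1$ with this property. For every cube $Q$ and every $\bY\in T^+_{2r_Q}(\bPsi(\bx_Q))$, we have $\omega^{\bY}\ll\sigma$ on $\bPsi(2Q)$, and $k:=\mathrm d\omega^{\bY}/\mathrm d\sigma$ satisfies
\[
\iint_{\bPsi(Q)}k^q\dd\sigma\le C_*\,\sigma(\bPsi(Q))^{1-q}\,\omega^{\bY}(\bPsi(Q))^q .
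\]
\end{definition}

\section{Preliminary arguments for the proof of Theorem \ref{t:main}}\label{s:setup}

From now on we assume that caloric measure is parabolic $A_\infty$. In this section and the next, $Q_0$ is a fixed cube.

\subsection{The size of the Green function}
Let $\Lambda:=40MA$, and take the pole
\[
\bX_*:=\bPsi(\bx_{Q_0})+(2M_0h,0,h^2)\in\Omega .
\]
Since $2M_0<\kappa$, we can fix $h$ so large that $\bX_*\in T^+_{2r_Q}(\bPsi(\bx_Q))$ for all cubes $Q\subset\Lambda Q_0$. No constant will depend on $h$. Set
\[
u:=G(\bX_*,\cdot),\qquad\mu(E):=\omega^{\bX_*}(\bPsi(E)),\qquad\Theta(Q):=\mu(Q)/|Q| .
\]
Then $u$ is adjoint caloric at all the times considered below. By H\"older's inequality, with $\gamma:=1-1/q$ and a structural $C_1\ge1$,
\begin{equation}\label{e:ainfty}
\mu(E)\le C_1\big(|E|/|Q|\big)^\gamma\mu(Q)\qquad\text{for all Borel }E\subset Q\subset\Lambda Q_0 .
\end{equation}
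Taking $E=Q\setminus\lambda Q$, with a structural $\lambda<1$ close to $1$, we get $\mu(Q)\le2\mu(\lambda Q)$. By iteration, $\mu$ is doubling on the cubes contained in $\Lambda Q_0$.

The next lemma is the usual comparison between the Green function and caloric measure (see \cite{FGS,N97}). Doubling being already known, it has a short proof.

\begin{lemma}\label{l:green}
Let $Q\in\DD(Q_0)$ and $r:=r_Q$. If $\by\in\overline Q$ and $Mr\le\rho(\bY)\le13Mr$, then
\[
u(\bY)\approx r\,\Theta(Q),\qquad|\nabla u(\bY)|+r\,|\nabla^2u(\bY)|\lesssim\Theta(Q).
\]
\end{lemma}

\begin{proof}
Let $B_j$ be the closed parabolic ball in $\R^{n+1}$ with center $\bPsi(\bx_Q)$ and radius $jMr$. Fix $\bZ\in\Omega\cap B_{20}$. By \eqref{e:Gsize} and Lemma \ref{l:bourgain},
\[
G(\bX,\bZ)\lesssim r^{-n}\,\omega^{\bX}(\bPsi(\Lambda Q))
\]
for $\bX\in\Omega\cap\partial B_{40}$. The left side vanishes on $\Sigma$ and at infinity. By the maximum principle the inequality holds throughout $\Omega\setminus B_{40}$, and in particular at $\bX_*$. By doubling,
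\begin{equation}\label{e:upper}
u\lesssim r^{-n}\mu(Q)\approx r\,\Theta(Q)\qquad\text{in }\Omega\cap B_{20}.
\end{equation}
The open ball of radius $r$ about $\bY$ lies in $\Omega\cap B_{20}$, so \eqref{e:interior} gives all the upper bounds.

For the lower bound, let $Q^+$ be $Q$ translated forward in time by $3r^2$, and let $J:=J(Q^+;-1,1)\subset B_{20}$. Choose $\phi\in C_c^\infty(J)$ with $\phi\ge0$, $\phi=1$ on $\bPsi(\frac12Q^+)$, and $|\Delta\phi|+|\phi_t|\lesssim r^{-2}$. Since $Q\subset3Q^+$, doubling and \eqref{e:riesz} give
\[
r^2\mu(Q)\lesssim r^2\mu(\tfrac12Q^+)\lesssim\iiint_{J\cap\Omega}u .
\]
The set $J\cap\{0<\rho<\eps r\}$ has measure at most $\eps r|Q|$. By \eqref{e:upper} it contributes at most $C\eps r^2\mu(Q)$ to the integral, and this can be absorbed for a small structural $\eps$. As $|J|\approx r|Q|$, there is $\bZ\in J$ with $\rho(\bZ)\ge\eps r$ and $u(\bZ)\gtrsim r\,\Theta(Q)$. Finally $t(\bZ)\ge t(\bY)+r^2$, so $u(\bY)\gtrsim u(\bZ)$ by Lemma \ref{l:harnack}.
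\end{proof}

Since $u>0$, the lemma shows that $\Theta(Q_0)>0$. We multiply $u$ and $\mu$ by the same constant so that $\Theta(Q_0)=1$. This affects neither \eqref{e:ainfty} nor Lemma \ref{l:green}.

\subsection{The stopping time}
Let $H:=(4C_1)^{1/\gamma}$. Let $\cF=\cF(Q_0)$ be the family of maximal cubes $P\in\DD(Q_0)$ with $\Theta(P)<1/4$ or $\Theta(P)>H$.

\begin{lemma}\label{l:stop}
With $c_0:=(2C_1)^{-1/\gamma}$, we have $\sum_{P\in\cF}|P|\le(1-c_0)|Q_0|$.
\end{lemma}

\begin{proof}
The cubes of $\cF$ are disjoint, and $\mu(Q_0)=|Q_0|$. Those with $\Theta<1/4$ have total $\mu$-measure at most $\mu(Q_0)/4$. Those with $\Theta>H$ have total Lebesgue measure at most $|Q_0|/H$, and hence $\mu$-measure at most $\mu(Q_0)/4$, by \eqref{e:ainfty}. So $F:=Q_0\setminus\bigcup_{P\in\cF}P$ satisfies $\mu(F)\ge\mu(Q_0)/2$, and \eqref{e:ainfty} gives $|F|\ge c_0|Q_0|$.
\end{proof}

Fix $m\ge1$. The \emph{tree} $\cT$ consists of the cubes in $\DD_m(Q_0)$ that are not contained in any member of $\cF$. It is finite, it contains $Q_0$, and it contains the dyadic ancestors in $Q_0$ of each of its cubes. Let $\cL$ be the set of \emph{leaves}: the children of cubes of $\cT$ that do not belong to $\cT$. The leaves are disjoint, and their closures cover $\overline{Q_0}$. By construction, and by doubling in the case of the leaves,
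\begin{equation}\label{e:theta}
\Theta(Q)\approx1\qquad\text{for all }Q\in\cT\cup\cL .
\end{equation}

\section{Square function estimates}\label{s:square}

The goal of this section is the following bound, which is uniform in $m$.

\begin{proposition}\label{p:tree}
$\sum_{Q\in\cT}\beta(Q)^2|Q|\lesssim|Q_0|$.
\end{proposition}

\subsection{The Hessian of the Green function}
For $Q\in\cT$, set
\[
W_Q:=J(Q;3,11),\qquad a(Q):=\iiint_{W_Q}u\,|\nabla^2u|^2 .
\]

\begin{lemma}\label{l:hessian}
$\sum_{Q\in\cT}a(Q)\lesssim|Q_0|$.
\end{lemma}

\begin{proof}
Put $g:=|\nabla u|^2$. Since $u_t=-\Delta u$, we have $\Delta g+g_t=2|\nabla^2u|^2$, and
\begin{align*}
\dv(u\nabla g-g\nabla u)&=u\Delta g+gu_t,\\
\dv(uu_t\nabla u)&=gu_t+\tfrac12ug_t-uu_t^2,\\
\partial_t(ug)&=gu_t+ug_t .
\end{align*}
Add these three lines with coefficients $1$, $-4$ and $3$. The result is
\begin{equation}\label{e:identity}
2u|\nabla^2u|^2+4uu_t^2=\dv V+3\,\partial_t(ug),\qquad V:=u\nabla g-g\nabla u-4uu_t\nabla u .
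\end{equation}
We integrate \eqref{e:identity} over the following finite union of closed boxes:
\[
S:=\bigcup_{P\in\cL}\big[\psi(\bx_P)+2Mr_P,\ \psi(\bx_{Q_0})+12Mr_{Q_0}\big]\times\overline P .
\]
In the box over $P$ we have $Mr_P\le\rho\le13Mr_{Q_0}$. So $S$ is a compact subset of $\Omega$, and each point of that box is covered by Lemma \ref{l:green}, applied to $P$ or to one of its ancestors. By \eqref{e:theta}, $u\approx\rho$ and $|\nabla u|+\rho|\nabla^2u|\lesssim1$ on $S$. Consequently
\begin{equation}\label{e:flux}
|V|\lesssim1\quad\text{and}\quad ug\lesssim\rho\qquad\text{on }S .
\end{equation}

Let $J_{Q_0}:=J(Q_0;-12,12)$, and let $J_P:=J(P;-2,2)$ for $P\in\cL$. The set $S$ lies in $\overline{J_{Q_0}}$ and misses each $J_P$, while $(J_{Q_0}\cap\Omega)\setminus S\subset\bigcup_P\overline{J_P}$. Therefore $\partial S$ is covered by the faces of the boxes $J_Q$, $Q\in\{Q_0\}\cup\cL$. A face of $J_Q$ normal to a space direction has area $\approx r_Q^d$. A face normal to the time direction has area $\approx r_Q^{d-1}$, and $\rho\lesssim r_Q$ on it. By the divergence theorem and \eqref{e:flux},
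\[
\iiint_Su\,|\nabla^2u|^2\lesssim|Q_0|+\sum_{P\in\cL}|P|=2|Q_0| .
\]
By \eqref{e:osc}, $W_Q\subset S$ for every $Q\in\cT$. Since $2Mr_Q<\rho<12Mr_Q$ on $W_Q$, no point lies in more than three of the boxes $W_Q$. The lemma follows.
\end{proof}

\subsection{Taylor polynomials on the boundary}
For $Q\in\cT\cup\cL$, let
\[
\bZ_Q=(Z_Q,\tau_Q):=(\psi(\bx_Q)+10Mr_Q,\ \bx_Q),\qquad L_Q(Y):=u(\bZ_Q)+\nabla u(\bZ_Q)\cdot(Y-Z_Q),
\]
and
\[
E(Q):=r_Q^{-2}\iint_Q|L_Q(\psi(\by),y)|^2\dd\by .
\]
Note that $L_Q$ does not depend on time. Lemma \ref{l:green} and \eqref{e:theta} give
\begin{equation}\label{e:trivial}
u(\bZ_Q)\approx r_Q,\qquad|\nabla u(\bZ_Q)|\lesssim1,\qquad\text{and hence}\quad E(Q)\lesssim|Q| .
\end{equation}
The next two lemmas are the core of the proof.

\begin{lemma}\label{l:recursion}
For $Q\in\cT$, with the sum taken over the children $Q'$ of $Q$,
\[
E(Q)\le\frac12\sum_{Q'}E(Q')+C\,a(Q).
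\]
\end{lemma}

\begin{proof}
Let $r:=r_Q$ and let $Q'$ be a child of $Q$. The first coordinate of $\bZ_{Q'}$ exceeds $\psi(\bx_Q)$ by an amount between $4Mr$ and $6Mr$. So the open balls of radius $r/2$ about $\bZ_Q$ and $\bZ_{Q'}$ lie in $W_Q$. By convexity, the same is true for every point of the segment $I$ joining them. We have $u\approx r$ on $W_Q$, and $|W_Q|\approx r|Q|$. Applying \eqref{e:interior} to the entries of $\nabla^2u$, and using $u_t=-\Delta u$, we obtain
\[
|\nabla^2u|+|u_t|+r|\nabla u_t|\lesssim\frac1r\Big(\frac{a(Q)}{|Q|}\Big)^{1/2}\qquad\text{on }I .
\]
Fix $\by\in Q'$, let $Y:=(\psi(\by),y)$, and consider $f(\bZ):=u(\bZ)+\nabla u(\bZ)\cdot(Y-Z)$. Then
\[
\nabla f=\nabla^2u\,(Y-Z),\qquad f_t=u_t+\nabla u_t\cdot(Y-Z).
\]
On $I$ we have $|Y-Z|\lesssim r$, and $I$ has extent $\lesssim r$ in space and $\le r^2$ in time. Integrating along $I$,
\[
|L_Q(Y)-L_{Q'}(Y)|=|f(\bZ_Q)-f(\bZ_{Q'})|\lesssim r\,\big(a(Q)/|Q|\big)^{1/2}.
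\]
Thus $|L_Q(Y)|^2\le2|L_{Q'}(Y)|^2+Cr^2a(Q)/|Q|$. Integrate over $Q'$, sum over the children, and divide by $r^2=4r_{Q'}^2$.
\end{proof}

\begin{lemma}\label{l:beta}
For $Q\in\cT$, $\beta(Q)^2|Q|\lesssim E(Q)$.
\end{lemma}

\begin{proof}
Let $e:=(E(Q)/|Q|)^{1/2}$, and write $L_Q(y_0,y)=by_0-\ell(y)$ with $\ell$ affine. If $b\ne0$, then $\ell/b$ is a competitor in the definition of $\beta(Q)$. So in all cases
\[
|b|\,\beta(Q)\le e .
\]
Let $z_0:=\psi(\bx_Q)+10Mr_Q$. The mean over $\by\in Q$ of
\[
L_Q(z_0,y)=L_Q(\psi(\by),y)+b\,(z_0-\psi(\by))
\]
equals $u(\bZ_Q)$, because $\bx_Q$ is the center of $Q$. Hence $u(\bZ_Q)\le r_Q\,e+11Mr_Q|b|$, and \eqref{e:trivial} gives $1\lesssim e+|b|$. Since $\beta(Q)\le M$, we conclude that
\[
\beta(Q)\lesssim(e+|b|)\,\beta(Q)\le(M+1)\,e .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:tree}}
Sum Lemma \ref{l:recursion} over $\cT$. Each child of a cube of $\cT$ belongs to $\cT\cup\cL$, and has one parent. So
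\[
\sum_{Q\in\cT}E(Q)\le\frac12\sum_{Q\in\cT}E(Q)+\frac12\sum_{P\in\cL}E(P)+C\sum_{Q\in\cT}a(Q).
\]
The first term on the right is finite and can be absorbed. The other two are $\lesssim|Q_0|$, by \eqref{e:trivial} and Lemma \ref{l:hessian}. Lemma \ref{l:beta} now gives the proposition.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Step 1: Summing over all dyadic cubes}
Let
\[
N_m:=\sup_{Q_0}\frac1{|Q_0|}\sum_{Q\in\DD_m(Q_0)}\beta(Q)^2|Q|\le mM^2,
\]
where the supremum is over all cubes. A cube of $\DD_m(Q_0)$ belongs either to the tree of $Q_0$, or to $\DD_m(P)$ for some $P\in\cF(Q_0)$. Proposition \ref{p:tree} and Lemma \ref{l:stop} therefore give $N_m\le C+(1-c_0)N_m$. Thus $N_m\le N:=C/c_0$ for all $m$, and
\begin{equation}\label{e:dyadic}
\sum_{Q\in\DD(Q_0)}\beta(Q)^2|Q|\le N|Q_0|\qquad\text{for every cube }Q_0 .
\end{equation}

\subsection{Step 2: Parabolic uniform rectifiability}
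We average \eqref{e:dyadic} over the position and size of $Q_0$. Let $Q$ be a cube of radius $R$, and let $R/2\le r\le R$. The cubes of generation $j$ in $Q_r(\bz)$ are $Q_{2^{-j}r}(\bz+\bv)$, where $\bv$ runs over $2^{jd}$ points of $Q_r(0)$ that do not depend on $\bz$. Each of these cubes has measure $2^{-jd}|Q_r(\bz)|$, and $Q\subset2Q+\bv$. Apply \eqref{e:dyadic} to $Q_r(\bz)$, divide by $|Q_r(\bz)|$, and integrate over $\bz\in2Q$. This gives
\[
\sum_{j\ge0}\iint_Q\beta(Q_{2^{-j}r}(\bx))^2\dd\bx\le N|2Q| .
\]
Integrating over $R/2\le r\le R$ against $\mathrm dr/r$, we arrive at
\begin{equation}\label{e:carleson}
\int_0^{r_Q}\iint_Q\beta(Q_r(\bx))^2\dd\bx\,\frac{\mathrm dr}r\lesssim|Q|\qquad\text{for every cube }Q .
\end{equation}
By \eqref{e:betas}, $\Sigma$ is parabolic uniformly rectifiable.

\subsection{Step 3: The BMO bound}
Fix a cube $Q$ of radius $R$. Subtracting a constant from $\psi$, we may assume that $\psi(\bx_Q)=0$. Choose $\chi\in C_c^\infty(3Q)$ with $0\le\chi\le1$, $\chi=1$ on $2Q$, and $|\chi_t|\lesssim R^{-2}$. Set $f:=\chi\psi$. On $Q$, modulo constants, $\Dt(\psi-f)$ is the function
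\[
\bx\mapsto\iint_{\R^n\setminus2Q}\big(K(\bx-\by)-K(\bx_Q-\by)\big)(1-\chi(\by))\,\psi(\by)\dd\by .
\]
It is bounded by a structural constant, by \eqref{e:kernel} and the estimate $|\psi(\by)|\le M_0\|\by-\bx_Q\|$. So it is enough to prove that $\|\Dt f\|_2^2\lesssim R^d$.

Write $\delta_rf(y,s):=f(y,s+r^2)-f(y,s)$. By scaling, $\int_0^\infty|e^{2\pi i\tau r^2}-1|^2r^{-3}\dd r=c|\tau|$ with $0<c<\infty$. Plancherel's theorem then gives
\[
\|\Dt f\|_2^2\lesssim\iint|\tau|\,|\widehat f(\xi,\tau)|^2\dd\xi\dd\tau\approx\int_0^\infty\|\delta_rf\|_2^2\,\frac{\mathrm dr}{r^3}.
\]
The range $r>R$ contributes $\lesssim R^{-2}\|f\|_2^2\lesssim R^d$. For $r\le R$ we have
\[
|\delta_rf|\lesssim\big(|\delta_r\psi|+r^2/R\big)\mathbf 1_{4Q},
\]
and the term $r^2/R$ also contributes $\lesssim R^d$. Finally, $\delta_r$ annihilates functions of $y$ alone, so
\[
\frac1{|Q_r(\bx)|}\iint_{Q_r(\bx)}|\delta_r\psi|^2\lesssim r^2\beta(Q_{2r}(\bx))^2 .
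\]
Integrating over $\bx\in5Q$, and then using \eqref{e:carleson} for the cube $5Q$, we get
\[
\int_0^R\iint_{4Q}|\delta_r\psi|^2\dd\by\,\frac{\mathrm dr}{r^3}\lesssim\int_0^R\iint_{5Q}\beta(Q_{2r}(\bx))^2\dd\bx\,\frac{\mathrm dr}r\lesssim R^d .
\]
Hence $\|\Dt\psi\|_{\BMO(\R^n)}\lesssim1$, and Theorem \ref{t:main} is proved.\qed

\end{document}
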